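\documentclass[envcountsame,envcountreset,envcountsect]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\FO}{\mathsf{FO}}
\newcommand{\Ctl}{\mathsf{Ctl}}
\newcommand{\Ev}{\mathsf{Ev}}
\newcommand{\Live}{\mathsf{Live}}
\newcommand{\Dead}{\mathsf{Dead}}
\newcommand{\Def}{\mathsf{Defect}}
\newcommand{\Act}{\mathsf{Active}}
\newcommand{\Real}{\mathsf{Real}}
\newcommand{\fin}{\mathsf{fin}}
\newcommand{\tick}{\mathsf{tick}}
\newcommand{\orig}{\mathrm{or}}
\newcommand{\tree}{\mathfrak{t}}
\newcommand{\To}{\Rrightarrow}
\let\phi\varphi

\begin{document}

\title{On the first-order alternation level of $\FO^2$ sentences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
For each $k\ge 5$, it is undecidable whether a given two-variable sentence is
logically equivalent to a $\Sigma_k$ sentence, and likewise for $\Pi_k$. The
equivalent sentence may use any number of variables, and equivalence is taken
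over all relational structures. The position of a two-variable sentence in the
quantifier alternation hierarchy of first-order logic is therefore not
computable, although two-variable satisfiability is decidable and so are the
corresponding questions on words. The proof simulates tilings of unbounded size
by many plays of a game with only five rounds.
\end{abstract}

The number of variables and the number of quantifier blocks are two basic
measures of the complexity of a first-order sentence. For either one, we would
like to compute how much of it a given property really needs.

On finite words, this programme has succeeded. Th\'erien and Wilke \cite{TW}
characterized the languages of $\FO^2[<]$, which are those definable both in
$\Sigma_2$ and in $\Pi_2$. Weis and Immerman \cite{WI} described alternation
inside $\FO^2[<]$ by means of rankers, and Kufleitner and Weil \cite{KW09}
computed the level of a language in that hierarchy with an error of at most one.
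Exact algorithms followed \cite{KW12,KS}. Behind this work lay the dot-depth
problem, where the number of variables is not restricted. After progress on its
low levels, notably by Place and Zeitoun \cite{PZ}, a recent preprint decides
all of them \cite{DD}.

Over arbitrary relational structures, the question only makes sense for inputs
from a decidable logic, since it is otherwise at least as hard as validity.
The two-variable fragment $\FO^2$ is the obvious candidate: its satisfiability
problem is decidable \cite{Mortimer,GKV}, and unlike on words it is not confined
to the second level. The known results on definability in this logic are
encouraging. Jung and Wolter \cite{JW} decide the existence of two-variable
interpolants and explicit definitions. Kuijer, Tan, Wolter and Zakharyaschev
\cite{KTWZ} reduce several definability problems to validity. Undecidability has
been found for separation and interpolation in extensions of $\FO^2$ by counting
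or by equivalence relations \cite{KTWZ,WZ}. On alternation itself, Berkholz,
Krebs and Verbitsky \cite{BKV} prove strictness and quantitative bounds over
graphs.

We show that the analogue of the dot-depth problem is undecidable for plain
$\FO^2$: for every $k\ge5$, no algorithm tells whether a two-variable sentence is
equivalent to a $\Sigma_k$ sentence of full first-order logic. The input needs
only unary and binary relation symbols.

The difficulty is that $\FO^2$ cannot describe a grid, and that a bounded number
of alternations seems to allow only a bounded interaction between two
structures. However, if all $\Sigma_5$ sentences true in $A$ are true in $B$, then
arbitrarily many five-round plays between $A$ and $B$ are available, and each of
them leaves elements in $A$ that the next can use. We store one column of a
tiling in each play, and recognize neighbouring columns by the order in which
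the plays were made. The main work is the converse. We must show that five
rounds are too few to forge this order.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A game approach to study $\Sigma_k$}

Signatures are finite and relational. Structures are non-empty and may be
infinite. As usual, $\Sigma_0=\Pi_0$ is the set of quantifier-free formulas, a
$\Sigma_{k+1}$ formula is a $\Pi_k$ formula preceded by a possibly empty block
of existential quantifiers, and $\Pi_{k+1}$ is defined dually. We also say that a
formula is $\Sigma_k$ or $\Pi_k$ if it is equivalent to one of that form. These
classes are closed under conjunction and disjunction, and they put no bound on
the number of variables.

\subsection{Transfer of formulas}

Write $(A,\bar a)\To_k(B,\bar b)$ if every $\Sigma_k$ formula true of $\bar a$ in
$A$ is true of $\bar b$ in $B$. The next two lemmas are classical, and underlie
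Keisler's sandwich theorem \cite{CK}.

\begin{lemma}\label{compact}
If a sentence $\xi$ is not $\Pi_k$, there are $\omega$-saturated structures
$A\models\neg\xi$ and $B\models\xi$ with $A\To_k B$.
\end{lemma}

\begin{proof}
By compactness, $\neg\xi$ has a model $A$ which satisfies all the $\Pi_k$
consequences of $\xi$. By compactness again, $\xi$ has a model $B$ which satisfies
all the $\Sigma_k$ sentences true in $A$. Pass to $\omega$-saturated elementary
extensions. \qed
\end{proof}

\begin{lemma}\label{step}
Let $k\ge1$, let $B$ be $\omega$-saturated and let $(A,\bar a)\To_k(B,\bar b)$.
For every tuple $\bar a'$ of $A$, there is a tuple $\bar b'$ of $B$ with
$(B,\bar b\bar b')\To_{k-1}(A,\bar a\bar a')$.
\end{lemma}

\begin{proof}
The set of $\Pi_{k-1}$ formulas true of $\bar a\bar a'$ is finitely satisfiable in
$B$ over $\bar b$. Let $\bar b'$ realize it. \qed
\end{proof}

To prove that $A\To_k B$, we use the game $G_k(A,B)$. Its rounds are numbered
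\emph{downwards}, from $k$ to $1$. In each round Spoiler picks finitely many
elements: in $A$ in round $k$, in $B$ in round $k-1$, and so on alternately.
Duplicator pairs them with elements of the other structure, and she wins if the
pairs form a partial isomorphism. If she has a winning strategy, then
$A\To_k B$. Since Spoiler may pass, she then also wins $G_j(A,B)$ and $G_j(B,A)$
for all $j<k$.

\subsection{Predicates of a prescribed level}\label{sec: trees}

We need unary predicates that Duplicator is free to disregard in the last rounds.
They are provided by trees of the kind used to separate alternation levels
\cite{CH,BKV}. For a binary symbol $F$, let
$$\theta^F_1(x)=\exists y\,F(x,y),\qquad
\theta^F_{i+1}(x)=\exists y\,(F(x,y)\wedge\neg\theta^F_i(y)).$$
Then $\theta_i^F$ is $\Sigma_i$, and it can be written with two variables. Let
$\tree_1^-$ be a single root and let $\tree_1^+$ be a root with one child. Let
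$\tree_{i+1}^-$ be a root above infinitely many copies of $\tree_i^+$, and let
$\tree_{i+1}^+$ be a root above infinitely many copies of each of $\tree_i^+$ and
$\tree_i^-$. The formula $\theta_i^F$ holds at the root of $\tree_i^+$ and fails at
the root of $\tree_i^-$.

Duplicator wins $G_i(\tree_i^-,\tree_i^+)$ with the roots paired. This is clear for
$i=1$. For $i+1$, whenever Spoiler enters a new subtree of a root, she pairs it
with an unused copy of $\tree_i^+$ on the other side. If Spoiler's subtree is a
$\tree_i^+$, she imitates him there. If it is a $\tree_i^-$, then at most $i$
rounds remain, and she uses the induction hypothesis.

Now suppose that some unary symbols $U$ are given \emph{levels} $i_U\ge1$. We
obtain $\widehat A$ from $A$ as follows. Each such $U$ is replaced by a new binary
symbol $F_U$, and each element $a$ of $A$ becomes the root of a new $F_U$-tree,
which is $\tree_{i_U}^+$ if $a\in U$ and $\tree_{i_U}^-$ otherwise. No other
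relation involves the new elements. Thus $\theta^{F_U}_{i_U}$ holds at an element
of $A$ exactly if it was in $U$.

\begin{lemma}\label{hide}
Suppose that Duplicator can play $G_k(A,B)$, possibly adding further pairs in each
round, so as to preserve all symbols without a level and to meet the following
condition for each $U$ with a level. If a pair $(u,u')$ is added in round $j$,
with $u$ on Spoiler's side, then
$$u\in U\iff u'\in U\quad\text{if }j>i_U,\qquad
u\in U\implies u'\in U\quad\text{if }j=i_U.$$
Then she wins $G_k(\widehat A,\widehat B)$.
\end{lemma}

\begin{proof}
When Spoiler picks an element of an attached tree, she treats its root as picked
too. On $A$ and $B$ she follows the given strategy. When a pair $(u,u')$ is added
in round $j$, she starts a separate game on their two $F_U$-trees. Let $i=i_U$. If
the trees are isomorphic, she imitates Spoiler. If Spoiler's tree is $\tree_i^-$
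and hers is $\tree_i^+$, then $j\le i$. If his is $\tree_i^+$ and hers is
$\tree_i^-$, then $j<i$. In both cases she wins the $j$ remaining rounds on these
trees. \qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}

A \emph{domino system} is a finite set $D$ with relations $H,V\subseteq D^2$. A
\emph{tiling} assigns $\tau(i,t)\in D$ to all $i\ge1$ and $t\ge0$, in such a way
that $(\tau(i,t),\tau(i+1,t))\in H$ and $(\tau(i,t),\tau(i,t+1))\in V$. By
K\"onig's lemma, a tiling exists if every finite square can be tiled. Berger
\cite{Berger} proved that the halting problem reduces to the non-existence of a
tiling.

\begin{theorem}\label{main}
From a domino system, one can compute an $\FO^2$ sentence $\xi$ which is equivalent
to a $\Pi_5$ sentence if and only if the system has no tiling.
\end{theorem}

We define $\xi$ in Section~\ref{sec: sentence} and prove one implication in
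Section~\ref{sec: forced}. The other takes Sections~\ref{sec: build}
and~\ref{sec: order}.

\subsection{The sentence}\label{sec: sentence}

\subsubsection{Rows and tests}
The sentence describes two kinds of processes. A \emph{row} executes an initial
part of the sequence of instructions
$$p_1\,o_1\;\;p_2\,o_2\,c_1\;\;p_3\,o_3\,c_2\;\;p_4\,o_4\,c_3\;\cdots$$
and then performs any number of \emph{ticks}. Informally, $p_i$ prepares column $i$,
$o_i$ opens it, $c_i$ closes it, and a tick moves up one line. The point of this
order is that $o_{i+1}$ is the only opening between $o_i$ and $c_i$. A \emph{test}
executes the first five instructions and stops.

The \emph{kind} of an instruction is its letter with the parity $r\in\{0,1\}$ of
its index, written $p^r$, $o^r$ or $c^r$. Finitely many states suffice to run
through the kinds:
$$\begin{array}{l|cccccccc|ccccc}
\text{state }s&1&2&3&4&5&6&7&8&1'&2'&3'&4'&5'\\ \hline
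\text{kind}&p^1&o^1&p^0&o^0&c^1&p^1&o^1&c^0&p^1&o^1&p^0&o^0&c^1\\
\text{next state }s^+&2&3&4&5&6&7&8&3&2'&3'&4'&5'&\fin
\end{array}$$
There are two further states, $\fin$ and $\tick$, which have no kind.

We use a unary \emph{label} $\Ctl_s$ for each state, and a label $\Ev_s$ for each
state that has a kind. Elements with these labels are called \emph{control nodes}
and \emph{events} of state $s$. A \emph{row node} is a control node of state
$1,\dots,8$ or $\tick$. We read the binary atom $E(x,y)$ as ``$y$ is a child of
$x$'' and $N(y,\nu)$ as ``$\nu$ is a name of $y$''. There is an auxiliary binary
symbol $Q$. Finally, for each triple $\gamma=(r,\alpha,\beta)$ with $r\in\{0,1\}$
and $(\alpha,\beta)\in D^2\setminus H$, there are three binary symbols
$L_1^\gamma,L_2^\gamma,L_3^\gamma$, called \emph{links}.

\subsubsection{Marks}
The \emph{marks} are $P^0,P^1,C,M_1,M_2,M_3$ and the $O^r_\alpha$, for
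$r\in\{0,1\}$ and $\alpha\in D$. Each state with a kind \emph{offers} marks. A
state of kind $p^r$ offers $P^r$. Among the states $1,\dots,8$, those of kind
$o^r$ offer all the $O^r_\alpha$, and those of kind $c^r$ offer $C$. The states
$2'$, $4'$ and $5'$ offer $M_1$, $M_2$ and $M_3$ respectively.

Let $\Dead(x)$ abbreviate $\theta_3^F(x)$ and, for each mark $\mu$, let $S_\mu(x)$
abbreviate $\theta_4^{F_\mu}(x)$, where $F$ and the $F_\mu$ are new binary symbols.
Define
\begin{align*}
\Live(x)&=\textstyle\bigvee_s\Ctl_s(x)\wedge\neg\Dead(x),\\
\Def(y)&=\textstyle\bigvee_s\bigl(\Ev_s(y)\wedge\exists x\,(E(x,y)\wedge\Live(x))\\
&\qquad\qquad{}\wedge\neg\exists x\,(E(y,x)\wedge\Ctl_{s^+}(x)\wedge\Live(x))\bigr),\\
\Act(\nu)&=\exists y\,(N(y,\nu)\wedge\Def(y)),\\
G(x)&=\exists\nu\,(Q(x,\nu)\wedge\Act(\nu)).
\end{align*}
So a \emph{defect} is an event at which a live process fails to continue, and an
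\emph{active} name is a name of a defect. The formula $\Live$ is $\Pi_3$, the
$S_\mu$ are $\Sigma_4$, and $\Def$ and $\Act$ are $\Sigma_5$. We say that $x$
\emph{carries} $\mu$ if $S_\mu(x)\wedge G(x)$ holds.

\subsubsection{The axioms}
The first four axioms are as follows.
\begin{itemize}
\item[\textbf{(A1)}] No element has two labels, every event has a name, and there
are live control nodes of state $1$ and of state $1'$.
\item[\textbf{(A2)}] Every live row node has a live child of state $\tick$.
\item[\textbf{(A3)}] If $x$ is a live row node and $e$ is a live control node of
state $\fin$, then for each $\gamma$, at least one of $L_1^\gamma(x,e)$,
$L_2^\gamma(x,e)$, $L_3^\gamma(x,e)$ holds.
\item[\textbf{(A4)}] If $G(x)$ holds, then $Q(x,\nu)$ holds for every active $\nu$.
\end{itemize}
The other four concern marks.
\begin{itemize}
\item[\textbf{(B1)}] Every live control node whose state $s$ has kind $p^r$ has a
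child labelled $\Ev_s$ which carries $P^r$.
\item[\textbf{(B2)}] Every control node which carries $P^r$, and whose state $s$ has
kind $o^r$ or $c^r$, has a child labelled $\Ev_s$ which carries a mark offered
by $s$.
\item[\textbf{(B3)}] If $x$ carries $\mu$, then every child $y$ of $x$ carries
$\mu$, with two exceptions. If $\mu=P^r$ and $y$ is an event of kind $p^r$,
nothing is required. If $\mu=O^r_\alpha$ and $y$ has state $\tick$, then $y$ is
required instead to carry some $O^r_\beta$ with $(\alpha,\beta)\in V$.
\item[\textbf{(B4)}] Let $\gamma=(r,\alpha,\beta)$, and put $\mu_1=O^r_\alpha$,
$\mu_2=O^{1-r}_\beta$ and $\mu_3=C$. For $h=1,2,3$, if $L_h^\gamma(x,e)$ holds, then
it is not the case that $x$ carries $\mu_h$ and $e$ carries $M_h$.
\end{itemize}
Let $\xi$ be the conjunction of these eight axioms and of $\exists\nu\,\Act(\nu)$.
Each auxiliary formula has one free variable and each axiom relates at most two
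elements at a time. By reusing variables, $\xi$ is a sentence of $\FO^2$.

\begin{lemma}\label{W}
There is a $\Pi_5$ sentence $W$ such that $\xi$ is equivalent to
$W\wedge\exists\nu\,\Act(\nu)$.
\end{lemma}

\begin{proof}
Let $\psi(\nu)$ be the conjunction of (B1)--(B4), with every occurrence of $G(x)$
replaced by $Q(x,\nu)$. It is a universal quantification of a Boolean combination
of $\Sigma_4$ formulas, so it is $\Pi_5$. The same is true of (A1)--(A3). Axiom (A4)
says that
$$\forall x\forall\nu\forall\nu'\,
\bigl(\Act(\nu)\wedge\Act(\nu')\wedge Q(x,\nu)\to Q(x,\nu')\bigr),$$
which is $\Pi_5$ as well. Under (A4), if $\nu$ is active, then $G(x)$ is equivalent
to $Q(x,\nu)$. So we can take for $W$ the conjunction of (A1)--(A4) and
$\forall\nu\,(\Act(\nu)\to\psi(\nu))$. \qed
\end{proof}

\subsection{Many short plays yield a tiling}\label{sec: forced}

\begin{proposition}\label{forced}
If $\xi$ is not $\Pi_5$, then the domino system has a tiling.
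\end{proposition}

\begin{proof}
Take $A\models\neg\xi$ and $B\models\xi$ from Lemma~\ref{compact}. Since $W$ is
$\Pi_5$ and holds in $B$, it holds in $A$. Hence $A$ satisfies (A1)--(A4) and has no
active name. Every event has a name, so $A$ has no defect.

Fix $n\ge2$. We build $E$-paths in $A$ for one row and for tests numbered
$1,\dots,n-1$, starting from the live nodes of state $1$ and $1'$ given by (A1). We
go through the instructions $p_1,o_1,\dots,p_n,o_n,c_{n-1}$ in order. The row takes
part in all of them. Test $i$ takes part in $p_i,o_i,p_{i+1},o_{i+1},c_i$, which it
uses as its own five instructions. At each instruction, we extend the path of each
participant by an event which is a child of its current live node. This event is
not a defect, so we can extend the path further by a live control node of the next
state. It remains to say how the events are chosen.

\smallskip\noindent\emph{Instruction $p_i$.}
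Let $\bar x$ be the current nodes of the participants. Lemma~\ref{step} gives
$(B,\bar x')\To_4(A,\bar x)$. The nodes $\bar x'$ have the same states as $\bar x$,
and they are live since $\neg\Live$ is $\Sigma_3$. Let $\bar y'$ be the events
provided for them by (B1). Lemma~\ref{step} gives events $\bar y$ with
\begin{equation}\label{pi}
(A,\bar x\bar y)\To_3(B,\bar x'\bar y'),
\end{equation}
and these are the events we use.

\smallskip\noindent\emph{Instruction $o_i$ or $c_i$.}
All participants took part in $p_i$. Apply Lemma~\ref{step} to the relation
(\ref{pi}) obtained there, adding all the nodes built so far. We get a relation
$\To_2$ from $B$ to $A$. Consider a participant whose current state has kind $o^r$
or $c^r$. Its event for $p_i$ is the last event of kind $p^r$ on its path, and the
image of that event in $B$ carries $P^r$. Labels and $E$-edges are preserved, so by
(B3) the image of its current node carries $P^r$. Thus (B2) provides an event in
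$B$ which carries an offered mark. Apply Lemma~\ref{step} to these events of all the
participants together. This gives the events we use in $A$, and a relation $\To_1$
from $A$ to $B$, which we keep.

\smallskip
Let $e_i$ be the last node of test $i$ and let $x_0$ be the last node of the row.
Using (A2), extend the row by live nodes $x_1,\dots,x_{n-1}$ of state $\tick$. Apply
Lemma~\ref{step} once more to each relation $\To_1$ that we kept, adding all the
nodes built. We obtain partial isomorphisms $\phi_i$ (from $o_i$) and $\phi'_i$
(from $c_i$) from $A$ to $B$, each defined on all these nodes.

By (B3), there are $\tau(i,0),\dots,\tau(i,n-1)\in D$, with consecutive values in
$V$, such that $\phi_i(x_t)$ carries $O^r_{\tau(i,t)}$, where $r$ is the parity of
$i$. Also by (B3), for $i<n$, the nodes $\phi_i(e_i)$, $\phi_{i+1}(e_i)$ and
$\phi'_i(e_i)$ carry $M_1$, $M_2$ and $M_3$ respectively, and every $\phi'_i(x_t)$
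carries $C$.

Suppose that $(\alpha,\beta)=(\tau(i,t),\tau(i+1,t))$ is not in $H$. Let $r$ be the
parity of $i$ and let $\gamma=(r,\alpha,\beta)$. By (A3), some $L_h^\gamma(x_t,e_i)$
holds in $A$. According as $h$ is $1$, $2$ or $3$, its image under $\phi_i$,
$\phi_{i+1}$ or $\phi'_i$ violates (B4) in $B$. So $\tau$ tiles the $n\times n$
square, and $n$ was arbitrary. \qed
\end{proof}

\subsection{Two structures built from a tiling}\label{sec: build}

Now fix a tiling $\tau$. We build countable structures $A$ and $B$ in which $\Dead$
and the $S_\mu$ are unary symbols, of level $3$ and $4$ respectively. We will show
that $\widehat A\models\neg\xi$, that $\widehat B\models\xi$ and that
$\widehat A\To_5\widehat B$. The method is free amalgamation: Duplicator always
answers with fresh copies.

\subsubsection{The shape of the structures}
Each element is a \emph{node} (a control node or an event) or a \emph{name}. The
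nodes form a forest under $E$. A root is a control node of state $1$ or $1'$, and
the nodes of its tree are said to be of \emph{row type} or \emph{test type}
accordingly. A control node of state $s$ may have events of state $s$ as children,
if $s$ has a kind, and control nodes of state $\tick$, if it is a row node. The
children of an event of state $s$ are control nodes of state $s^+$. Each control
node is either live or dead, and $\Dead$ is the set of dead control nodes.

The \emph{branch} of a node consists of the node and its ancestors. On a branch of
row type, we call the successive events $p_1,o_1,p_2,o_2,c_1,\dots$. If a node has a
state of kind $o^r$ or $c^r$, it is \emph{governed} by the last event of kind $p^r$
on its branch. Thus $p_i$ governs $o_i$ and $c_i$. On a branch of test type, the
event of state $1'$ governs those of states $2'$ and $5'$.

Every event has exactly one name, and $Q(x,\nu)$ holds if $\nu$ is the name of an
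event on the branch of $x$. A set is \emph{closed} if it contains the parent of each
of its non-root nodes and the name of each of its events.

Some events of $B$ will be called \emph{genuine}. A node $u$ \emph{earns} marks from
the genuine events on its branch:
\begin{itemize}
\item it earns $P^r$ if the last event of kind $p^r$ on its branch is genuine;
\item if $u$ has row type, each genuine $o_i$ gives it $O^r_{\tau(i,t)}$, where $r$
is the parity of $i$ and $t$ is the number of tick nodes on its branch, and each
genuine $c_i$ gives it $C$;
\item if $u$ has test type, genuine events of state $2'$, $4'$, $5'$ give it $M_1$,
$M_2$, $M_3$ respectively.
\end{itemize}

\subsubsection{The construction}
Initially $A$ consists of two live roots, of states $1$ and $1'$, and $B$ consists
of one name $\kappa$. We also maintain a set of \emph{positions}. Each is a bijection
between finite closed subsets of $A$ and $B$, together with the sequence of moves
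that produced it, called its \emph{play}. Initially there is only the empty position,
of level $6$. There are three sorts of tasks.

\begin{itemize}
\item[\textbf{(T1)}] \emph{Moves.} Take a position of level $j+1\ge2$ and a finite
closed set $Y$ containing one side of it, with $Y\subseteq A$ if $j$ is odd and
$Y\subseteq B$ if $j$ is even. For each element of $Y$ outside the position, called
a \emph{source}, create a fresh \emph{copy} in the other structure. Pairing sources
with their copies gives a new position, of level $j$. We also call $j$ the level of
the move. Give the copies the labels, parents and names that make the new position
preserve these data, and add the links that make it preserve links. A copy of a
control node is live if and only if its source is live and $j\ge4$. No copy is
genuine.
\item[\textbf{(T2)}] \emph{Continuations.} In either structure, create a live child
of an event which is not genuine and has a live parent, or create a live tick child
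of a live row node.
\item[\textbf{(T3)}] \emph{Genuine events.} In $B$, create a genuine event named
$\kappa$ as a child of a control node $x$. This task exists if $x$ is live and has a
state of kind $p^r$, or if $x$ is governed by a genuine event.
\end{itemize}
We perform one task at a time, in such an order that every task which arises is
eventually performed once. A copy made by a move of level $4$ or $5$ belongs to the
same $S_\mu$ as its source. Any other element belongs to $S_\mu$ if and only if it
earns $\mu$. Each task ends with the following step.

\begin{itemize}
\item[\textbf{(L)}] Consider each pair $(x,e)$ in one structure, where $x$ is a live
row node, $e$ is a live control node of state $\fin$, and at least one of them has
just been created. Unless the task is a move whose position contains both $x$ and
$e$, add for each $\gamma$ one link $L_h^\gamma(x,e)$, with $h$ chosen as in
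Lemma~\ref{choice} below.
\end{itemize}

No task changes the atomic facts about older elements. Positions have closed
domains and ranges, so they preserve $Q$. Hence they are, and remain, partial
isomorphisms for all symbols other than $\Dead$ and the $S_\mu$. Two more properties
follow at once by induction on the construction.

\begin{itemize}
\item[\textbf{(P1)}] On the branch of a live node, all control nodes are live and no
event is genuine. The source of a live copy is live.
\item[\textbf{(P2)}] If a node is created by a move of level $5$, then so are all the
nodes on its branch and the names of all the events among them.
\end{itemize}

\subsection{Five rounds cannot forge the order}\label{sec: order}

We now explain how to choose the links. The definitions and the first lemma of this
section make sense at every stage of the construction, and do not depend on the
links chosen earlier.

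\subsubsection{Originals}
An element which is not a copy is an \emph{original}. Following sources from any
element $u$ leads to an original $\orig(u)$. The source relation thus organizes the
elements into \emph{copy trees}, rooted at the originals. The original of an event is
genuine, and the original of a control node is live. Any two elements paired by a
position are a source and its copy, and that copy was made by a move in the play of
the position.

Write $u\prec v$ if $\orig(u)$ was created strictly before $\orig(v)$. This relation
is transitive and irreflexive. A position which pairs two nodes also pairs their
ancestors of each depth. So if $u$ is a proper ancestor of $v$, then $\orig(v)$ has a
proper ancestor with the same original as $u$. It follows that
\begin{equation}\label{anc}
u\prec v\quad\text{whenever $u$ is a proper ancestor of $v$.}
\end{equation}

\subsubsection{The forest of pairs}
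From now on, a \emph{pair} is a pair $(u,v)$ of nodes of the same structure, with $u$
of row type and $v$ of test type. Suppose that a move creates at least one of $u$ and
$v$, and that its position contains both. Let $u'$ and $v'$ be their partners in this
position. Then we draw an \emph{arc} from $(u',v')$ to $(u,v)$. This arc
\emph{belongs} to the move and has the same level.

The tail of an arc exists before the move to which the arc belongs. Only the task
that creates the later of $u$ and $v$ can draw an arc into $(u,v)$. The arcs therefore
form a forest, directed away from its roots, and the root of the tree containing a
pair never changes. We use three facts about this forest.

\begin{itemize}
\item[\textbf{(F1)}] An arc into a pair of live nodes has level at least $4$ and comes
from a pair of live nodes.
\item[\textbf{(F2)}] If a position maps one pair to another, they are joined by an arc
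which belongs to a move in the play of that position.
\item[\textbf{(F3)}] Given a walk in the forest, fix two depths and replace each pair
by the pair of its ancestors at these depths. The result is again a walk, called a
\emph{projection} of the first. If an arc $\delta$ projects to an arc $\delta'$, then
the level of $\delta'$ is at least that of $\delta$. It is strictly greater if the
projection reverses the direction of the arc.
\end{itemize}
Fact (F1) holds because a move that creates a live node has level at least $4$, and
positions of such levels pair live nodes with live nodes. For (F2), consider the first
move of the play whose position contains both pairs. For (F3), apply (F2) to the
position of the move to which $\delta$ belongs. The arc $\delta'$ belongs to the same
move or to an earlier one in the same play. If the direction is reversed, the two moves
create elements in different structures, so they are distinct.

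A pair $(y,z)$ of events is \emph{matched} if its tree contains a pair of genuine
events. In that case, this pair is $(\orig(y),\orig(z))$ and it is the root of the
tree. The next lemma is the heart of the proof.

\begin{lemma}\label{order}
Let $(y,z)$ be a matched pair of events whose kinds have letter $o$ or $c$, and suppose
that their parents $a$ and $b$ are live. Let $f$ and $g$ be the events which govern $y$
and $z$. Then
\begin{enumerate}
\item[(i)] $a\prec z$ and $b\prec y$;
\item[(ii)] $f\prec b'$ for every live descendant $b'$ of $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ and $w$ be the parents of $\orig(y)$ and $\orig(z)$. The directed path from
$(\orig(y),\orig(z))$ to $(y,z)$ projects to a walk from $(v,w)$ to $(a,b)$. Let $Z$ be
the nearest common ancestor of these two pairs in the forest, and let $\Delta$ be the
directed path from $Z$ to $(v,w)$. By (F1), $Z$ is a pair of live nodes. The projected
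walk must cross each arc of $\Delta$ backwards. By (F3), \emph{every arc of $\Delta$
has level at least $2$}.

\smallskip\noindent(i)
By (T3), the node $v$ is governed by a genuine event. By (P1) and (P2), it is therefore
a dead copy, made by a move of level $3$ or $1$. All its descendants in its copy tree
are dead too. Along $\Delta$, the first coordinate walks in this copy tree from a live
node to $v$. So on some arc of $\Delta$ it passes from the source of $v$ to $v$.

Let $m$ be the move to which this arc belongs. It creates elements in $B$ and has level
at least $2$, so its level is $5$ or $3$. The node $v$ was created by a move in the
play of $m$, and at level at most $3$. That move can only be $m$. Now the second
coordinate of the tail of the arc existed before $m$, and has the same original as $b$.
On the other hand, $\orig(y)$ is a child of $v$, so it was created after $m$. Hence
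$b\prec y$. The proof of $a\prec z$ is symmetric.

\smallskip\noindent(ii)
Consider the walk which goes from $(a,b)$ back to $Z$ and then follows $\Delta$. Project
it to the depths of $f$ and $g$. The projection starts at $(f,g)$ and ends at the pair
of events governing $v$ and $w$. These are genuine, so this pair is the root
$(\orig(f),\orig(g))$. Let $\Phi$ be the directed path from this root to $(f,g)$. The
projection crosses each arc of $\Phi$ backwards. If it does so on a step coming from
$\Delta$, the arc has level at least $3$, by (F3). If it does so on a step between
$(a,b)$ and $Z$, the arc has level at least $4$, by (F1) and (F3). So \emph{every arc of
$\Phi$ has level at least $3$}.

The event $g$ is not genuine, since it has the live descendant $b$. Let $\hat g$ be the
copy of $\orig(g)$ which lies on the path from $\orig(g)$ to $g$ in their copy tree. On
some arc of $\Phi$, the second coordinate passes from $\orig(g)$ to $\hat g$. The move
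of this arc creates elements in $A$ and has level at least $3$, so its level is $4$. No
earlier move of its play creates elements in $A$, so this move creates $\hat g$. The
first coordinate of the tail of the arc has the same original as $f$. Hence $\hat g$ was
created after $\orig(f)$.

Finally, let $b'$ be a live descendant of $g$, and follow sources from $b'$ to
$\orig(b')$. All the nodes met are live. Their ancestors at the depth of $g$ form a walk
in the copy tree of $g$. By (P1), this walk avoids the genuine event $\orig(g)$, so it
stays in the subtree of $\hat g$. Thus $\orig(b')$ has an ancestor which is $\hat g$ or
an iterated copy of $\hat g$. It was therefore created after $\hat g$, and so after
$\orig(f)$. \qed
\end{proof}

\subsubsection{Choosing the links}
Let $(x,e)$ be a pair consisting of a live row node and a live control node of state
$\fin$. Let $t$ be the number of tick nodes on the branch of $x$, and let $z_1,z_2,z_3$
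be the events of states $2',4',5'$ on the branch of $e$. For $\gamma=(r,\alpha,\beta)$,
consider three conditions on the events of the branch of $x$.
\begin{enumerate}
\item Some $o_i$ with $i\equiv r \pmod 2$ and $\tau(i,t)=\alpha$ is matched with $z_1$.
\item Some $o_{i'}$ with $i'\not\equiv r\pmod 2$ and $\tau(i',t)=\beta$ is matched with
$z_2$.
\item Some $c_j$ is matched with $z_3$.
\end{enumerate}

\begin{lemma}\label{choice}
For some $h\in\{1,2,3\}$, condition $h$ fails.
\end{lemma}

\begin{proof}
Suppose that all three hold, with witnesses $y_1=o_i$, $y_2=o_{i'}$ and $y_3=c_j$. These
events are distinct. Let $a_h$ and $b_h$ be the parents of $y_h$ and $z_h$. They are live
by (P1).

If $y_{h+1}$ were an ancestor of $y_h$, for $h=1$ or $2$, then (\ref{anc}) and
Lemma~\ref{order}(i) would give the cycle
$$y_{h+1}\prec a_h\prec z_h\prec b_{h+1}\prec y_{h+1}.$$
So $o_i$, $o_{i'}$ and $c_j$ occur in this order on the branch, which means that
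$i<i'\le j+1$.

Suppose that $j>i$. Then $y_1$ is an ancestor of the event $p_j$, which governs $y_3$.
Moreover $b_1$ is a live descendant of the event which governs $z_3$. Applying
Lemma~\ref{order}(ii) to $(y_3,z_3)$, Lemma~\ref{order}(i) to $(y_1,z_1)$ and then
(\ref{anc}), we get the cycle
$$p_j\prec b_1\prec y_1\prec p_j.$$
Hence $j=i$ and $i'=i+1$. But then $(\alpha,\beta)=(\tau(i,t),\tau(i+1,t))$ lies in $H$,
contrary to the definition of $\gamma$. \qed
\end{proof}

In step (L), we add $L_h^\gamma(x,e)$ for the least $h$ such that condition $h$ fails.
This completes the definition of $A$ and $B$.

\begin{proposition}\label{sound}
If the domino system has a tiling, then $\widehat A\models\neg\xi$,
$\widehat B\models\xi$, and Duplicator wins $G_5(\widehat A,\widehat B)$.
\end{proposition}

\begin{proof}
In round $j$, Duplicator enlarges Spoiler's choice to a finite closed set $Y$ containing
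that side of the current position, and answers with the corresponding move of level $j$.
Moves of levels $5$ and $4$ preserve $\Dead$ and the $S_\mu$ exactly, and a move of level
$3$ maps dead nodes to dead nodes. So Lemma~\ref{hide} applies.

The elements added by the attached trees have no label and take part in no fact of $E$,
$N$, $Q$ or the links. They carry no mark and play no role in the axioms. In $A$, every
event with a live parent has a live child, by (T2). So there is no defect and no active
name, and $\widehat A\models\neg\xi$.

In $B$, the defects are exactly the genuine events with a live parent, by (T2) and (P1).
There is at least one, since a move of level $5$ copies the live roots of $A$, and (T3)
applies to these copies. So $\kappa$ is the only active name, and $G(x)$ is equivalent to
$Q(x,\kappa)$. Axioms (A1), (A2) and (A4) are now clear. Axiom (A3) holds by induction in
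both structures: a pair of live nodes either receives its links in step (L), or inherits
them along an arc from another pair of live nodes, by (F1).

Next, \emph{a node of $B$ carries exactly the marks that it earns}. Indeed, a node created
by a move of level $5$ earns nothing and does not satisfy $Q(x,\kappa)$, by (P2). Any other
node lies in $S_\mu$ exactly if it earns $\mu$, and in that case it satisfies
$Q(x,\kappa)$, since genuine events are named $\kappa$. Axioms (B1) and (B2) now follow from
(T3). Axiom (B3) follows from the definition of earned marks and the fact that $\tau$
respects $V$.

It remains to check (B4). Suppose that $L_h^\gamma(x,e)$ holds in $B$. Tracing this link
back along the arcs by which it was copied, we reach a pair $(x_0,e_0)$ of live nodes where
it was added in step (L). So condition $h$ fails for $(x_0,e_0)$. The branches of $x$ and
$x_0$ have the same sequence of labels, and so do those of $e$ and $e_0$. Suppose that $x$
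earns $\mu_h$ from a genuine event $y$, and that $e$ earns $M_h$ from a genuine event $z$.
By (F3), the ancestors of $x_0$ and $e_0$ at the depths of $y$ and $z$ form a pair in the
same tree as $(y,z)$. This pair is matched, so it witnesses condition $h$ for $(x_0,e_0)$,
a contradiction. \qed
\end{proof}

By Proposition~\ref{sound}, if there is a tiling, then $\neg\xi$ is not $\Sigma_5$, that
is, $\xi$ is not $\Pi_5$. Together with Proposition~\ref{forced}, this proves
Theorem~\ref{main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Consequences}

Theorem~\ref{main} extends to all higher levels.

\begin{theorem}\label{all}
Let $k\ge5$. The set of $\FO^2$ sentences that are equivalent to a $\Pi_k$ sentence is
undecidable, and is in fact complete for the recursively enumerable sets. The same holds
for $\Sigma_k$.
\end{theorem}

\begin{proof}
The set is recursively enumerable by the completeness theorem, and negation exchanges
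$\Pi_k$ and $\Sigma_k$. For $k=5$, we conclude by Theorem~\ref{main} and Berger's theorem.

Let $k=5+c$ with $c\ge1$. Take a new unary symbol $R$ and a new binary symbol $F'$, and put
$\Real(x)=R(x)\wedge\theta^{F'}_{c+1}(x)$. Let $\xi'$ be the relativization of $\xi$ to
$\Real$. It is an $\FO^2$ sentence. We show that it is $\Pi_k$ if and only if there is no
tiling.

If there is no tiling, let $\pi$ be a $\Pi_5$ sentence equivalent to $\xi$. Then $\xi'$ is
equivalent to the conjunction of $\exists x\,\Real(x)$ and the relativization of $\pi$. The
innermost block of $\pi$ is universal, so after relativization it becomes $\Pi_{c+1}$. Each
of the four outer blocks adds one level. Thus $\xi'$ is $\Pi_k$.

If there is a tiling, take $\widehat A$ and $\widehat B$ from Proposition~\ref{sound}, and
call their elements \emph{real}. Enlarge each structure by \emph{spare} elements, in
$\omega$ stages. At each stage, consider every finite set $Y$ of older elements and every
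quantifier-free type of a new element over $Y$, in the signature of $\xi$. Add infinitely
many spare elements of this type, with \emph{support} $Y$, and relate them to no other
element present at this stage. Let $R$ hold on all real and spare elements, and let a unary
symbol $U$ of level $c+1$ hold on the real ones. Attach the trees of
Section~\ref{sec: trees} for $U$, with $F_U=F'$. Then $\Real$ defines the real elements, so
the first resulting structure satisfies $\neg\xi'$ and the second satisfies $\xi'$.

We check the hypothesis of Lemma~\ref{hide} for $k$ rounds. In the five rounds
$k,\dots,c+1$, Duplicator first closes Spoiler's choice under supports. She answers the
real elements by her strategy for $G_5(\widehat A,\widehat B)$. She then answers the spare
ones in order of stages, each by an unused spare element with the corresponding support and
type. Both sides remain closed under supports, so all relations are preserved, including
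$U$. In rounds $c,\dots,1$, she need not preserve $U$. She answers each new element in turn
by an unused spare element of the required type, whose support consists of all the elements
already chosen on that side. Hence she wins the game, and $\xi'$ is not $\Pi_k$. \qed
\end{proof}

\begin{corollary}
No algorithm computes, from an $\FO^2$ sentence $\phi$, the least $k$ such that $\phi$ is
equivalent to a $\Sigma_k$ sentence. Nor can one decide, given $\FO^2$ sentences
$\phi\models\psi$ and a fixed $k\ge5$, whether they have a $\Sigma_k$ interpolant.
\end{corollary}

\begin{proof}
The first claim is immediate from Theorem~\ref{all}. For the second, take $\psi=\phi$. \qed
\end{proof}

This contrasts with the existence of a two-variable interpolant, which is decidable
\cite{JW}. It also contrasts with the first level. By the {\L}o\'s--Tarski theorem
\cite{CK}, $\phi$ is $\Sigma_1$ if and only if it is preserved under extensions. This holds
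exactly if $\neg\phi\wedge\phi^U\wedge\exists x\,U(x)$ is unsatisfiable, where $\phi^U$ is
the relativization of $\phi$ to a new unary symbol, and that is a decidable question about
$\FO^2$.

We have not treated the levels $2$, $3$ and $4$. Our result also concerns equivalence over
all structures. The structures of Section~\ref{sec: build} are infinite, and the proof does
not settle the problem of equivalence over finite structures only.

\end{document}
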